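\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The Gibbons type conjecture for phase separation]
{On the Gibbons type conjecture for an elliptic system modeling phase separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study positive entire solutions of the system $\Delta u=uv^2$, $\Delta v=u^2v$, which describes the interface between two Bose-Einstein condensates. Berestycki, Lin, Wei and Zhao conjectured that a solution is one-dimensional if it has the limits of the one-dimensional profile uniformly as $x_N\to\pm\infty$. Farina and Soave proved this for solutions of algebraic growth. We show that the conjecture is false in every dimension $N\geq2$, and we find the growth at which it fails. It holds for solutions bounded by $\exp\exp(o(|x|))$, while for every $\rho>0$ there is a counterexample bounded by $C\exp\exp(\rho|x|)$. The construction uses a sweeping argument with multiples of the profile, H\"ormander's $L^2$-estimates and Schauder's fixed point theorem.
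\end{abstract}

\maketitle

\section{Introduction and main results}

Let $N\geq2$ and consider the system
\begin{equation}\label{S}
\Delta u=uv^2,\qquad \Delta v=u^2v,\qquad u,v>0\quad\text{in }\R^N.
\end{equation}
The functions $u$ and $v$ are the amplitudes of two Bose-Einstein condensates which repel each other strongly. The condensates occupy nearly disjoint regions, and (\ref{S}) is obtained by magnifying the thin layer between them \cite{BLWZ}. We call $\{u=v\}$ the interface. The system is invariant under the scaling
\begin{equation}\label{scaling}
(u,v)\mapsto\big(\lambda u(\lambda\,\cdot),\lambda v(\lambda\,\cdot)\big),\qquad\lambda>0.
\end{equation}

On the real line, (\ref{S}) has a solution $(U,V)$ with $U'>0$ and $V(t)=U(-t)$. It is unique up to translation, scaling and exchange of the components \cite{BLWZ,BTWW}. A solution in $\R^N$ is called one-dimensional if it depends on one linear coordinate only. Writing $x=(x',x_N)$, we are interested in the solutions which satisfy
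\begin{equation}\label{G}
\lim_{x_N\to+\infty}(u,v)=(+\infty,0),\quad
\lim_{x_N\to-\infty}(u,v)=(0,+\infty),\quad\text{uniformly in }x'.
\end{equation}
Berestycki, Lin, Wei and Zhao \cite[Section~7]{BLWZ} conjectured that \emph{every solution of (\ref{S}), (\ref{G}) is one-dimensional} (we use the formulation recorded in \cite{FS}). This is the analogue of Gibbons' conjecture for the Allen-Cahn equation, which holds in all dimensions \cite{BBG,BHM,Fa}.

To state our answer, we put $\mathcal M(R)=\sup_{|x|\leq R}(u+v)$ and
$$
\underline\rho=\liminf_{R\to\infty}\frac{\log^+\log^+\mathcal M(R)}R,\qquad
\overline\rho=\limsup_{R\to\infty}\frac{\log^+\log^+\mathcal M(R)}R.
$$

\begin{thm}\label{main}
For every $N\geq2$, the following assertions are true.
\begin{enumerate}
\item Given $\rho>0$, there is a solution of (\ref{S}), (\ref{G}) which is not one-dimensional and satisfies $\overline\rho<\rho$.
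\item A solution of (\ref{S}), (\ref{G}) with $\underline\rho=0$ depends only on $x_N$.
\end{enumerate}
\end{thm}

The counterexamples come from the next theorem, which shows that the behavior of a solution on the two sides of a strip can be prescribed independently. We write $t^\pm=\max(\pm t,0)$.

\begin{thm}\label{exist}
Let $a_+,a_->0$ and $0<\delta<1$. Let $f\in C^2(\R^2)$ be harmonic in $\{|x_2|>1\}$, and suppose that $\Delta f$ and $f-a_+x_2^++a_-x_2^-$ are bounded. Then, for every sufficiently large $K$, there are a solution of (\ref{S}) in $\R^2$ and a constant $C$ such that
\begin{align}
|u-v-Kf|&\leq\delta K&&\text{for }|x_2|\geq\tfrac\pi2+\delta,\label{close}\\
u+v&\leq C|x_2|+\exp\big(Ce^{(1+\delta)|x_1|}\big)&&\text{in }\R^2.\label{growth}
\end{align}
\end{thm}

Our last theorem says that the doubly exponential growth in (\ref{growth}) cannot be avoided. It does not assume (\ref{G}).

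\begin{thm}\label{rigid}
Let $(u,v)$ be a solution of (\ref{S}) whose interface is contained in a slab $\{|x_N|\leq w/2\}$, $w>0$. Suppose that $(u,v)$ is not a function of $x_N$ alone.
\begin{enumerate}
\item We have $\underline\rho\geq 1/(100\,w)$.
\item If $N=2$, then $\overline\rho\geq\pi/w$, and $\pi$ cannot be replaced by a larger constant.
\end{enumerate}
\end{thm}

The closest earlier result is due to Farina and Soave \cite{FS}. They prove the conjecture for solutions of algebraic growth, that is, when $\mathcal M(R)=O(R^p)$ for some $p$. They point out that the conjecture was posed without this hypothesis, and that blow-down methods are not available without it. Their theorem was extended to more components in \cite{ST}, again under algebraic growth. Wang \cite{Wa} proved that all solutions of linear growth are one-dimensional. Our proof of Theorem~\ref{rigid} is a reduction to the results of \cite{FS,Wa}. Solutions which are not one-dimensional were constructed with algebraic growth in \cite{BTWW,SZ2} and with exponential growth in \cite{SZ1}. Those constructions rely on symmetries, and by Theorem~\ref{rigid} the resulting interfaces do not lie in a slab.

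The starting point of our construction is Kachmar's study \cite{Ka} of a superconducting/normal junction. There, the layer at the junction is described by a one-dimensional profile. Solutions are compared, following Lu and Pan \cite{LP}, by noticing that a constant multiple of a positive solution is a super- or subsolution, and by deforming it until a contact occurs. For (\ref{S}) the two components must be multiplied in opposite ways. If $\lambda>1$, the pair $(\bar u,\bar v)=(\lambda^{-1}U,\lambda V)$ satisfies
\begin{equation}\label{idea}
\bar u''<\bar u\bar v^2,\qquad \bar v''>\bar u^2\bar v.
\end{equation}
The strict inequalities leave room to bend the profile along the level sets of a superharmonic function. Sweeping with these barriers, we show that if a solution has size $M\gg1$ in a ball, then $u-v$ is harmonic up to an error $M^{1-2\gamma}$, with $\gamma>0$. This is a quantitative form of the segregation results of \cite{NTTV,TT,DWZ}.

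By Arakelian's theorem (see \cite{Ga}), there are entire harmonic functions which are uniformly close to $f$ outside a strip. They are in general enormous inside the strip, and so is the error $M^{1-2\gamma}$. The main task is to keep this error from spreading out of the strip. We do so with a right inverse of the Laplacian adapted to a subharmonic weight, and with an auxiliary problem in which the strength of the coupling depends on the point and on the unknown solution.

The paper is organized as follows. Section~2 collects preliminary facts. Section~3 contains the sweeping argument and the harmonic approximation. Theorem~\ref{exist} is proved in Section~4, and Theorems~\ref{main} and~\ref{rigid} in Section~5. Section~6 lists some remaining questions. Two auxiliary lemmas are proved in the appendices.

\section{Preliminaries}

\subsection{A universal bound}
We shall also work with the system
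\begin{equation}\label{P}
\Delta u=\beta uv^2,\qquad\Delta v=\beta u^2v,\qquad u,v\geq0,
\end{equation}
where $\beta$ is a smooth positive function. We always write $\phi=u-v$. The functions $u,v$ are subharmonic, and
\begin{equation}\label{sumdiff}
\Delta\phi=-\beta uv\,\phi,\qquad
-\Delta(u+v)=\frac\beta4\big(\phi^2-(u+v)^2\big)(u+v).
\end{equation}
The second identity is a Ginzburg-Landau equation. It gives a bound of Keller-Osserman type.

\begin{lem}\label{KO}
Let $(u,v)$ solve (\ref{P}) in $B_r(x)\subset\R^N$, with $\beta\geq\beta_0>0$. Then, with $C=C(N)$,
\begin{enumerate}
\item $(u+v)(x)\leq\sup_{B_r(x)}|\phi|+C/(r\sqrt{\beta_0})$;
\item $v(x)\leq C/(r\sqrt{\beta_0})$, provided that $u\geq v$ in $B_r(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $z=u+v-\sup|\phi|$ in the first case and $z=v$ in the second. Then $\Delta z\geq\frac14\beta_0z^3$ where $z>0$. For $r'<r$ and $C$ large, the function $Z=Cr'\beta_0^{-1/2}(r'^2-|\cdot-x|^2)^{-1}$ satisfies $\Delta Z\leq\frac14\beta_0Z^3$ in $B_{r'}(x)$ and is infinite on the boundary. Hence $z\leq Z$.
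\end{proof}

\subsection{The one-dimensional profile}
By \cite{BLWZ}, there is a positive solution of $U''=UV^2$, $V''=U^2V$ on $\R$, of linear growth, with $U'>0$ and $V(t)=U(-t)$. We normalize it by $U'(+\infty)=1$.

For $t\leq0$ we have $U''\geq V(0)^2U$. Thus $U$ and $U'$ tend to $0$ at $-\infty$, and multiplying by $U'$ and integrating gives $U'\geq V(0)U$ for $t\leq0$. So $U$ decays exponentially at $-\infty$, and $U''=UV^2$ decays exponentially at both ends. Since $(U-tU')'=-tU''$, we obtain constants $c,C>0$ such that, for all $t\in\R$,
\begin{equation}\label{profile}
\begin{gathered}
U''\leq Ce^{-c|t|},\qquad |U-t^+|+|U-tU'|\leq Ce^{-ct^-},\\
|U-tU'|\leq C(1+t^-)U'.
\end{gathered}
\end{equation}

\subsection{Two known results}

\begin{thm}\label{known}
Let $(u,v)$ be a solution of (\ref{S}).
\begin{enumerate}
\item For $z\in\R^N$, let $I(r)=r^{1-N}\int_{\partial B_r(z)}(u^2+v^2)$. The quotient
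$$\mathcal N(r)=\frac{r^{2-N}}{I(r)}\int_{B_r(z)}\big(|\nabla u|^2+|\nabla v|^2+u^2v^2\big)$$
is nondecreasing in $r$.
\item If $(u,v)$ has algebraic growth and $v\to0$ as $x_N\to+\infty$, uniformly in $x'$, then $(u,v)$ depends only on $x_N$.
\end{enumerate}
\end{thm}

Assertion (1) is \cite[Proposition~5.2]{BTWW}. Under the hypotheses of (2), the solution has linear growth by \cite[Proposition~3.1]{FS}, so it is one-dimensional by \cite[Theorem~1.1]{Wa}. Its direction is that of $x_N$, since otherwise $\sup_{x'}v(x',x_N)$ would not depend on $x_N$.

\section{Comparison with the one-dimensional profile}

In this section $N=2$. We consider (\ref{P}) with $\beta=\eps^{-4}k$, where $\eps>0$ and
\begin{equation}\label{k}
\tfrac12\leq k\leq2,\qquad|\nabla k|\leq1,\qquad|\nabla^2k|\leq1.
\end{equation}

\begin{prop}\label{sweep}
There are absolute constants $\nu_0,\eps_0>0$ with the following property. Let $\eps\leq\eps_0$ and $10\leq\Lambda\leq\eps^{-\nu_0}$. Let $D$ be a bounded open set, let (\ref{k}) hold on $\overline D$, and let $u,v\in C^2(D)\cap C(\overline D)$ solve (\ref{P}) with $u,v\leq1$. Suppose that $g\in C^3(\overline D)$ satisfies
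$$
|\nabla^jg|\leq\Lambda\ \ (0\leq j\leq3),\qquad\Delta g\leq-\frac1\Lambda,\qquad
|\nabla g|\geq\frac1\Lambda\ \text{ on }\Big\{g\leq\frac1\Lambda\Big\}.
$$
If $u\leq g^++\eps^4$ and $v\geq g^-$ on $\partial D$, then $u-v\leq g+\eps^{1/3}$ in $D$.
\end{prop}

\begin{proof}
We denote by $\Lambda_*$ any quantity of the form $C\Lambda^C$ with $C$ absolute. Only finitely many of them occur, so we can choose $\nu_0,\eps_0$ such that each is at most $\eps^{-1/20}$. Put
$$\sigma=\eps^{1/2},\qquad\lambda=1+\sigma,\qquad T=\eps^{-1/4}.$$

\emph{Step 1. The bent profile.}
Fix a smooth function $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. For $0\leq\tau\leq2\Lambda$, define
$$
b=\eps\Big(\frac{|\nabla g|^2+\chi(\Lambda g)}k\Big)^{1/4},\qquad t=\frac{g+\tau}b,\qquad p=b\,U(t),\qquad q=b\,V(t).
$$
We have $b\geq\eps/\Lambda_*$, $b+|\nabla b|+|\nabla^2b|\leq\Lambda_*\eps$ and $p+q+\eps|t|\leq\Lambda_*$. Direct computation gives
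\begin{align}
\Delta p&=\frac{U''}b\,|\nabla g-t\nabla b|^2+U'\Delta g+(U-tU')\Delta b,\label{lap}\\
\beta pq^2&=\frac{U''}b\big(|\nabla g|^2+\chi(\Lambda g)\big).\nonumber
\end{align}
Where $|t|\leq T$ we have $g\leq bT<1/(2\Lambda)$, so $\chi(\Lambda g)=0$ and $|\nabla g|\geq1/\Lambda$. There the first term of (\ref{lap}) equals $\beta pq^2(1+O(\Lambda_*\eps^{3/4}))$. Where $|t|\geq T$, this term and $\beta pq^2$ are both less than $\eps^{21}$, by (\ref{profile}). The second term is at most $-\sigma U'$. By (\ref{profile}), the third is bounded in absolute value by $\Lambda_*\eps^{3/4}U'$ for $t\geq-T$, and by $\eps^{21}$ for $t\leq-T$. The same computation applies to $q$, with $V'<0$. Therefore,
\begin{equation}\label{pq}
\begin{aligned}
\Delta p&\leq(1+\tfrac\sigma4)\beta pq^2-\tfrac\sigma2U'+\eps^{20},\\
\Delta q&\geq(1-\tfrac\sigma4)\beta p^2q+\tfrac\sigma2|V'|-\eps^{20}.
\end{aligned}
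\end{equation}

\emph{Step 2. Multiples of the profile.}
Following (\ref{idea}), we set
$$u_\tau=\lambda^{-1}p+\eps^4,\qquad v_\tau=\lambda q-\eps^4.$$
We claim that
\begin{equation}\label{strict}
\Delta u_\tau<\beta u_\tau(v_\tau^+)^2\ \text{ in }D,\qquad
\Delta v_\tau>\beta u_\tau^2v_\tau\ \text{ in }D\cap\{v_\tau\geq0\}.
\end{equation}

The first inequality reads $\Delta p<\beta(p+\lambda\eps^4)(v_\tau^+)^2$. Where $q\geq\eps^3$ we have $v_\tau\geq(1+\frac\sigma2)q$. The right side is then at least $(1+\sigma)\beta pq^2+\frac12\eps^6$, and (\ref{pq}) suffices. Where $q<\eps^3$ we have $t>0$, hence $U'\geq U'(0)$, while $\beta pq^2\leq\Lambda_*\eps^2$. Then (\ref{pq}) gives $\Delta p<0$.

For the second inequality it is enough to show that $\Delta q>\beta u_\tau^2q$ where $q\geq\frac12\eps^4$. If $p\geq\eps^3$, then $u_\tau\leq(1-\frac\sigma2)p$, and we conclude from (\ref{pq}) because $\frac\sigma4\beta p^2q\geq\frac1{16}\sigma\eps^6>\eps^{20}$. If $p<\eps^3$, then $t<0$ and $\Delta q\geq\frac\sigma2U'(0)-\eps^{20}$, while $\beta u_\tau^2q\leq\Lambda_*\eps^2$. This proves (\ref{strict}).

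\emph{Step 3. Sweeping.}
By (\ref{profile}),
\begin{equation}\label{near}
|u_\tau-(g+\tau)^+|+|v_\tau-(g+\tau)^-|\leq\Lambda_*\sigma\leq\eps^{9/20}.
\end{equation}
Let $\tau\geq\tau_0:=\eps^{2/5}$. Then $u_\tau>g^++\eps^4$ on $\overline D$: use $p>0$ where $g\leq0$, and (\ref{near}) elsewhere. Also $v_\tau<g^-$. Indeed, where $g\geq-\tau/2$ we have $t\geq T$ and so $v_\tau<0$. Elsewhere $(g+\tau)^-\leq g^--\tau/2$, and (\ref{near}) applies. Thus the inequalities
\begin{equation}\label{order}
u<u_\tau,\qquad v>v_\tau
\end{equation}
hold on $\partial D$ for all $\tau\in[\tau_0,2\Lambda]$. For $\tau=2\Lambda$ they hold on $\overline D$, since then $u_\tau>1$ and $v_\tau<0$.

Suppose that (\ref{order}) fails somewhere for some $\tau\in[\tau_0,2\Lambda]$, and take the largest such $\tau$. Then $u\leq u_\tau$ and $v\geq v_\tau$, and one of these is an equality at a point of $D$. If $u=u_\tau$ there, then $\Delta u_\tau\geq\Delta u\geq\beta u_\tau(v_\tau^+)^2$. If $v=v_\tau$ there, then $v_\tau\geq0$ and $\Delta v_\tau\leq\Delta v\leq\beta u_\tau^2v_\tau$. Both contradict (\ref{strict}). So (\ref{order}) holds in $D$ for $\tau=\tau_0$, and the result follows from (\ref{near}).
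\end{proof}

To verify the boundary condition of Proposition~\ref{sweep} on small balls, we use the next lemma. It is proved in Appendix~A.

\begin{lem}\label{dich}
For each $\nu\in(0,1]$ there is $\alpha(\nu)>0$ such that the following holds for $\eps$ small, depending only on $\nu$. If $(u,v)$ solves (\ref{P}), (\ref{k}) in $B_1(x)$ with $u,v\leq1$, then either $u\leq\eps^{\alpha(\nu)}$ in $B_{\eps^\nu}(x)$, or $v\leq\eps^4$ in $B_{\eps^\nu}(x)$. The same holds with $u$ and $v$ exchanged.
\end{lem}

We measure the distance to harmonic functions by
$$d(\phi;x,s)=\inf\Big\{\sup_{B_s(x)}|\phi-H|~:~\Delta H=0\text{ in }B_s(x)\Big\}.$$

\begin{prop}\label{approx}
There are absolute constants $\gamma\in(0,\frac14]$ and $C$ with the following property. Let $(u,v)$ solve (\ref{P}) in $B_{3s}(x)$, with $u,v\leq M$. Suppose that $k(\xi)=\beta(x+s\xi)/\beta(x)$ satisfies (\ref{k}) in $B_3$. Then
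$$d(\phi;x,s)\leq CM\big(\beta(x)M^2s^2\big)^{-\gamma}.$$
\end{prop}

We obtain the rate by testing with quadratic polynomials at an intermediate scale, as is done for approximation schemes in \cite{CS}. At a critical point we tilt the polynomial, in the spirit of \cite{IS}.

\begin{proof}
After rescaling, $x=0$, $s=M=1$ and $\beta=\eps^{-4}k$. We must bound $d(\phi;0,1)$ by a positive power of $\eps$, and we may assume that $\eps$ is small. Fix $\nu>0$ with $60\nu<\min(\frac13,\nu_0,\alpha(1))$, and put $\eta=\eps^{2\nu}$.

\emph{Step 1. Choice of the harmonic function.}
Let $|y|\leq1$. By Lemma~\ref{dich}, in $B_{\eps^\nu}(y)$ we have either $u\leq\eps^{\alpha(\nu)}$ or $|\Delta u|\leq2\eps^4$. In the second case $|\nabla u|\leq C\eps^{-\nu}$ in $B_\eta(y)$. So the oscillation of $u$ on $B_\eta(y)$ is at most $C\eps^\theta$, with $\theta=\min(\nu,\alpha(\nu))$. The same is true of $v$.

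Let $\phi_\eta$ be the mollification of $\phi$ at scale $\eta$, and let $H$ be harmonic in $B_1$ and equal to $\phi_\eta$ on $\partial B_1$. Then $|\phi-\phi_\eta|\leq C\eps^\theta$ on $\overline B_1$ and $\|H\|_{C^3(\overline B_1)}\leq C\eta^{-4}$. Consequently,
\begin{equation}\label{rim}
|\phi-H|\leq C\eps^\theta\quad\text{for }1-\eta^5\leq|y|\leq1.
\end{equation}
We shall show that $\phi-H+\eta|y|^2$ attains its maximum over $\overline B_1$ in this annulus. This gives $\phi-H\leq C\eps^\theta$ in $B_1$. Exchanging $u$ and $v$ then proves the proposition with $\gamma=\theta/4$.

\emph{Step 2. A quadratic test function.}
Suppose that the maximum is attained at $y_0$, with $|y_0|<1-\eta^5$. Then $\Delta\phi(y_0)<0$, so $\phi(y_0)>0$ by (\ref{sumdiff}). Let $\xi=y-y_0$, in coordinates which diagonalize $\nabla^2H(y_0)$. By Taylor's formula,
\begin{equation}\label{taylor}
\phi\leq Q-\tfrac14\eta|\xi|^2\ \text{ for }|\xi|\leq\eta^6,\qquad
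Q=\phi(y_0)+l\cdot\xi+\mu\xi_1^2-\mu'\xi_2^2.
\end{equation}
Here $\mu\geq0$, $\mu'=\mu+\frac12\eta\leq\eta^{-5}$ and $|l|\leq\eta^{-5}$. We define a radius $r$ and a function $g$ in two cases.

If $|l|\geq\eta^8$, take $r=\eta^{14}$ and $g=Q-\eta^{30}$. Then $|\nabla g|\geq\frac12\eta^8$ for $|\xi|\leq r$.

If $|l|<\eta^8$, take $r=\eta^6$ and
$$g=\phi(y_0)+\eta^8\xi_2+\mu\xi_1^2-\mu'\xi_2^2-\eta^{30}.$$
Then $|g-Q|\leq3\eta^{14}$ for $|\xi|\leq r$. At a point where $|\partial_2g|\leq\frac12\eta^8$ we have $\frac14\eta^8\leq\mu'\xi_2\leq\frac34\eta^8$, and so
$$g\geq\xi_2(\eta^8-\mu'\xi_2)-\eta^{30}\geq\tfrac1{16}\eta^{21}-\eta^{30}>\eta^{22}.$$

In both cases $\Delta g=-\eta$, and $g$ satisfies the hypotheses of Proposition~\ref{sweep} in $D=B_r(y_0)$ with $\Lambda=\eta^{-22}$. Moreover, (\ref{taylor}) gives $\phi\leq g-\eta^{30}$ on $\partial D$.

\emph{Step 3. Conclusion.}
On $\partial D$ we have $v\geq\phi^-\geq g^-$. By Lemma~\ref{dich}, at each point of $\partial D$ either $u\leq\eps^4$, or $v\leq\eps^{\alpha(1)}\leq\eta^{30}$ and then $u=\phi+v\leq g$. So Proposition~\ref{sweep} applies. At $y_0$ it gives $\eta^{30}\leq\eps^{1/3}$, contrary to the choice of $\nu$.
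\end{proof}

\section{Existence of solutions with prescribed behavior outside a strip}

In this section we prove Theorem~\ref{exist}. The data $f,a_\pm,\delta$ are fixed, and $\gamma$ is the constant of Proposition~\ref{approx}.

\subsection{A subharmonic weight}
Proposition~\ref{approx} is useful only when the amplitude $M$ is large compared with $1/s$. We therefore need a weight which is constant outside a strip and is large wherever it varies quickly. For $P\geq2$, put
\begin{align*}
\ell(x)&=\min\Big\{1,\ \frac{(|x_2|-\frac\pi2)^+}\delta+\frac1{P\cosh(x_1/2)}\Big\},\\
\psi(x)&=\frac1{\ell(x)}+\frac{100P^2}\delta\cosh\big((1+\delta)x_1\big)\cos(x_2)\,\mathbf 1_{\{|x_2|\leq\pi/2\}},\qquad\omega=e^\psi.
\end{align*}
Notice that $\psi\geq1/\ell$ everywhere, $\psi\geq P$ for $|x_2|\leq\frac\pi2$, and $\psi=1$ for $|x_2|\geq\frac\pi2+\delta$.

\begin{lem}\label{weight}
The function $\psi$ is subharmonic in $\R^2$, and $\Delta\psi\geq100$ for $|x_2|\leq\frac12$. Moreover, $|\nabla\ell|\leq C$ and $|\nabla\psi|\leq C\ell^{-4}$ almost everywhere, with $C$ depending only on $\delta$.
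\end{lem}

\begin{proof}
The function $\psi$ is locally Lipschitz. For $|x_2|<\frac\pi2$ we have $1/\ell=P\cosh(x_1/2)$ and $\Delta\psi\geq200\cos x_2$.

For $|x_2|>\frac\pi2$ we have $\psi=\max(1,1/\tilde\ell)$, where $\tilde\ell$ is the second entry in the definition of $\ell$. Since $|\nabla\tilde\ell|\geq1$ and $\Delta\tilde\ell\leq1$,
$$\Delta(1/\tilde\ell)=\tilde\ell^{-3}\big(2|\nabla\tilde\ell|^2-\tilde\ell\Delta\tilde\ell\big)\geq0\quad\text{where }\tilde\ell<2.$$
Across the lines $x_2=\pm\frac\pi2$, the jump of $\partial_2\psi$ is
$$\delta^{-1}P^2\big(100\cosh((1+\delta)x_1)-\cosh^2(x_1/2)\big)>0.$$
Hence $\psi$ is subharmonic. The gradient bounds follow from the definitions and the inequality $\cosh(2x_1)\leq8\cosh^4(x_1/2)$.
\end{proof}

For a measurable function $F$ on $\R^2$, let $\|F\|_*=\sup|F|\,\omega^{\gamma-1}e^{|x_2|}$. The next lemma is proved in Appendix~B.

\begin{lem}\label{inverse}
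There is a linear operator $\mathcal R$, from the functions with $\|F\|_*<\infty$ to $C(\R^2)$, such that
$$\Delta\mathcal RF=F,\qquad|\mathcal RF|\leq C_0\|F\|_*\,\omega\quad\text{in }\R^2.$$
The constant $C_0$ depends on $\delta$ but not on $P$.
\end{lem}

We have $\|\Delta f\|_*\leq e^{1-P/2}\|\Delta f\|_\infty$. We now fix $P$ so large that the entire harmonic function $h=f-\mathcal R(\Delta f)$ satisfies
\begin{equation}\label{h}
|h-f|\leq\tfrac16\delta\,\omega.
\end{equation}

\subsection{A modified coupling}
We shall solve a problem in a large disc. To make the errors near its boundary negligible, we strengthen the coupling there. Fix a smooth function $\chi_0:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $R\geq1$ and $0<m<\frac12$, put
$$
\ell_1=m+(1-m)\chi_0(|x|-R),\qquad\beta_1=e^{1/\ell_1-1},\qquad s=c_0\,\ell^4\ell_1^2.
$$
Thus $\beta_1=1$ in $B_R$ and $\beta_1=e^{1/m-1}$ outside $B_{R+1}$. All constants in this subsection are independent of $R$ and $m$.

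We have $|\nabla\ell_1|\leq C$ and $|\nabla^j\log\beta_1|\leq C\ell_1^{-2j}$ for $j=1,2$. Together with Lemma~\ref{weight}, this lets us fix $c_0\in(0,\frac1{12}]$ with two properties. First, on $B_{6s(x)}(x)$ each of $s,\omega,\beta_1$ is within a factor $2$ of its value at $x$. Second, $\xi\mapsto\beta_1(x+s(x)\xi)/\beta_1(x)$ satisfies (\ref{k}) in $B_3$. Since $\omega\geq e^{1/\ell}$, we also have
\begin{equation}\label{absorb}
s^{-1}\leq C_\theta\,(\omega\beta_1)^\theta\quad\text{for every }\theta>0.
\end{equation}

Because $s$ varies slowly, there is a locally finite partition of unity $(\chi_i)$ of Whitney type. The function $\chi_i$ is supported in $B_{s_i}(x_i)$, where $s_i=s(x_i)$, the supports have bounded overlap, and $|\nabla^j\chi_i|\leq Cs_i^{-j}$ for $j\leq2$. Let $\zeta_r$ be a standard radial mollifier supported in $B_r$, and define
$$S\phi=\sum_i\chi_i\,(\phi*\zeta_{s_i/4}).$$
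Near a point $x$, the function $S\phi$ depends only on the values of $\phi$ in $B_{s(x)}(x)$. If $H$ is harmonic in that ball, then $SH=H$ near $x$. Applying $S$ to $\phi-H$, we get
\begin{equation}\label{smooth}
|\phi-S\phi|(x)+|\Delta S\phi|(x)\leq Cs(x)^{-2}\,d(\phi;x,s(x)).
\end{equation}

\begin{lem}\label{error}
There are a number $\kappa_*\geq1$ and a positive, continuous, nondecreasing function $C_1$ on $[0,\infty)$, constant on $[0,1]$, with the following property. Let $\kappa\geq\kappa_*$. Suppose that $(u,v)$ solves (\ref{P}) with $\beta=\kappa\beta_1$ in $B_{6s(x)}(x)$, and that $|\phi-h|\leq A\omega$ in this ball. Then, at the point $x$,
\begin{align}
u+v&\leq C_1(A)(\omega+|x_2|),\label{size}\\
|\phi-S\phi|+|\Delta S\phi|&\leq C_1(A)\,\kappa^{-\gamma}\beta_1^{-\gamma/2}\,\omega^{1-\gamma}e^{-|x_2|}.\label{err}
\end{align}
\end{lem}

\begin{proof}
It is enough to find a constant $C_A$ for each integer $A\geq1$, and then to take a suitable continuous majorant. Below, $s,\omega,\beta$ are evaluated at $x$.

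By (\ref{h}), $|\phi|\leq C_A(\omega+|x_2|)$ in $B_{6s}(x)$. By (\ref{absorb}), $1/(s\sqrt\beta)\leq C\omega$. So Lemma~\ref{KO} gives
$$u+v\leq M:=C_A(\omega+|x_2|)\quad\text{in }B_{3s}(x),$$
which proves (\ref{size}). Let $a=\min(a_+,a_-)$. By (\ref{h}) and the hypothesis on $f$, there is $Y=Y(A)\geq5$ such that $\pm\phi\geq\frac12a|x_2|$ in $B_{3s}(x)$ whenever $\pm x_2\geq Y$.

\emph{Case 1. $|x_2|\leq Y$.}
Here $M\leq C_A\omega$. Proposition~\ref{approx} gives
$$s^{-2}d(\phi;x,s)\leq C_A\,\omega^{1-2\gamma}\beta^{-\gamma}s^{-3}.$$
Since $s^{-3}\leq C(\omega\beta_1)^{\gamma/2}$, the estimate (\ref{err}) follows from (\ref{smooth}).

\emph{Case 2. $|x_2|\geq Y$.}
By symmetry we take $x_2\geq Y$. Now $\omega=e$ and $M\leq C_Ax_2$. In $B_{3s}(x)$ we have $\Delta v\geq\mu^2v$, with $\mu=\frac14ax_2\sqrt\beta$. On the square of side $2s$ centered at any point of $B_s(x)$, we compare $v$ with $M(\cosh\mu\xi_1+\cosh\mu\xi_2)/\cosh\mu s$. This gives $v\leq4Me^{-\mu s}$ in $B_s(x)$. By (\ref{absorb}), $\mu s\geq c\beta^{1/4}x_2$, with $c>0$ independent of $A$. Choose $\kappa_*$ with $c\kappa_*^{1/4}\geq4$. Then, in $B_s(x)$,
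$$|\Delta\phi|\leq C_A\,\beta x_2^3\,e^{-c\beta^{1/4}x_2}\leq C_A\,\beta^{-1}e^{-x_2}.$$
As $d(\phi;x,s)\leq s^2\sup_{B_s(x)}|\Delta\phi|$, we again obtain (\ref{err}).
\end{proof}

\subsection{Solutions in bounded domains}
Let $K$ be any number so large that
$$K^2\geq\kappa_*,\qquad\vartheta:=C_1(1)K^{-2\gamma}\leq\frac\delta{12(1+C_0)}.$$

\begin{prop}\label{disc}
For each $R\geq1$ there is a solution of (\ref{P}) in $B_R$, with $\beta=K^2$, such that
$$|\phi-h|\leq\tfrac16\delta\,\omega,\qquad u+v\leq C_1(1)(\omega+|x_2|)\quad\text{in }B_R.$$
\end{prop}

\begin{proof}
Define $\kappa(A)=K^2\big(C_1(A)/C_1(1)\big)^{1/\gamma}$. This function is continuous, and
\begin{equation}\label{kappa}
C_1(A)\kappa(A)^{-\gamma}=\vartheta\ \text{ for all }A\geq0,\qquad\kappa(A)=K^2\ \text{ for }A\leq1.
\end{equation}
Let $\Omega=B_{R+4}$ and $M_R=\sup_{B_{R+5}}(|h|+C_0\omega)$. We keep $R$ fixed and write $o(1)$ for quantities which tend to $0$ uniformly as $m\to0$.

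\emph{Step 1. A fixed point.}
Let $\mathcal K$ be the set of pairs $(u,v)\in C(\overline\Omega)^2$ with $0\leq u,v\leq M_R$. Given such a pair, put
$$A=\sup_\Omega\frac{|\phi-h|}\omega,\qquad\beta=\kappa(A)\beta_1,\qquad G=h+\mathcal RF.$$
Here $F=0$ outside $B_{R+2}$, and in $B_{R+2}$ the function $F$ is $\Delta S\phi$ truncated pointwise at the levels $\pm\omega^{1-\gamma}e^{-|x_2|}$. Thus $\|F\|_*\leq1$ and $|G|\leq M_R$ in $B_{R+5}$. Also, $G$ is harmonic for $|x|>R+2$. Hence $G$ is bounded in $C^3(\overline D)$, where
$$D=\{R+3<|x|<R+4\},$$
by a constant independent of $m$ and $(u,v)$.

Let $\tilde u,\tilde v$ solve the linear problems
$$
\Delta\tilde u=\beta v^2\tilde u,\quad\Delta\tilde v=\beta u^2\tilde v\ \text{ in }\Omega,\qquad
\tilde u=G^+,\quad\tilde v=G^-\ \text{ on }\partial\Omega.
$$
By the maximum principle, $(\tilde u,\tilde v)\in\mathcal K$. For fixed $m$, the coefficients and the boundary data depend continuously on $(u,v)$ in the uniform norm. The coefficients are bounded on $\mathcal K$, and the boundary data are uniformly Lipschitz. So the map $(u,v)\mapsto(\tilde u,\tilde v)$ is continuous and has relatively compact range.

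By Schauder's theorem it has a fixed point $(u,v)$. This pair is smooth in $\Omega$ and solves (\ref{P}). From now on $A,\beta,F,G$ refer to this fixed point.

\emph{Step 2. Estimate near the boundary.}
In $D$ the coefficient $\beta$ is a constant, at least $e^{1/m-1}$. Put
$$g=G+C_R\big((R+4)^2-|x|^2\big).$$
We choose $C_R$, independent of $m$, so large that $|\nabla g|\geq1$ and $\Delta g\leq-1$ in $D$, and $g\geq M_R$ on $\partial B_{R+3}$. Then $u\leq g^+$ and $v\geq g^-$ on $\partial D$. For small $m$, Proposition~\ref{sweep} applies to $(u,v)/M_R$ and $g/M_R$, with $\eps^{-4}=M_R^2\beta$ and $\Lambda$ independent of $m$. It gives $\phi\leq g+o(1)$ in $D$. Exchanging $u$ and $v$ gives the matching lower bound. Hence
\begin{equation}\label{bdry}
\phi-G=o(1)\quad\text{in }\overline\Omega\setminus\Omega',\qquad\text{where }\Omega'=B_{R+4-m}.
\end{equation}

\emph{Step 3. Interior estimate.}
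For $x\in\overline{\Omega'}$ the ball $B_{6s(x)}(x)$ lies in $\Omega$, because $6s\leq\frac12$ everywhere and $6s\leq m^2$ outside $B_{R+1}$. By Lemma~\ref{error} and (\ref{kappa}), whatever the value of $A$,
\begin{equation}\label{int}
|\phi-S\phi|+|\Delta S\phi|\leq\vartheta\,\beta_1^{-\gamma/2}\omega^{1-\gamma}e^{-|x_2|}\quad\text{in }\overline{\Omega'}.
\end{equation}
In particular the truncation has no effect. So $F=\Delta S\phi$ in $B_{R+2}$, $\|F\|_*\leq\vartheta$ and $|G-h|\leq C_0\vartheta\omega$.

In $\overline{\Omega'}\setminus B_{R+2}$, the right side of (\ref{int}) is $o(1)$. Thus $\Delta(S\phi-G)$ vanishes in $B_{R+2}$ and is $o(1)$ in the rest of $\Omega'$. By (\ref{bdry}) and (\ref{int}), $S\phi-G=o(1)$ on $\partial\Omega'$. The maximum principle gives $S\phi-G=o(1)$ in $\Omega'$. Combining these estimates, we find
$$|\phi-h|\leq(1+C_0)\vartheta\,\omega+o(1)\quad\text{in }\Omega.$$
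For $m$ small the right side is at most $\frac16\delta\omega$. Then $A\leq1$, so $\beta=K^2$ in $B_R$ by (\ref{kappa}). The bound on $u+v$ is (\ref{size}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
The solutions of Proposition~\ref{disc} are locally bounded, uniformly in $R$. By elliptic estimates, a sequence of them converges in $C^2_{\rm loc}(\R^2)$, as $R\to\infty$, to an entire solution $(u,v)$ of (\ref{P}) with $\beta=K^2$. It satisfies the same bounds. By (\ref{h}), $|u-v-f|\leq\frac13\delta\omega$, which is less than $\delta$ for $|x_2|\geq\frac\pi2+\delta$.

In particular neither component vanishes identically, and both are positive by the strong maximum principle. The pair $(Ku,Kv)$ solves (\ref{S}) and satisfies (\ref{close}). It satisfies (\ref{growth}) because $\psi\leq Ce^{(1+\delta)|x_1|}$.
\end{proof}

\section{Growth and one-dimensional symmetry}

\subsection{Estimates outside the slab}

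\begin{lem}\label{outside}
Let $(u,v)$ solve (\ref{S}), with interface contained in $\{|x_N|\leq w/2\}$.
\begin{enumerate}
\item For $|x_N|>w/2$, we have $\min(u,v)\leq C/(|x_N|-w/2)$.
\item For each $T>w/2$ there are $C,p>0$ such that $u+v\leq C(1+|x|)^p$ for $|x_N|\geq T$.
\item If $(u,v)$ has algebraic growth in $\R^N$, it depends only on $x_N$.
\end{enumerate}
\end{lem}

\begin{proof}
The two half-spaces are treated in the same way. After exchanging the components if necessary, we may assume that $u>v$ for $x_N>w/2$. Put $r(x)=x_N-w/2$. Lemma~\ref{KO} gives $v\leq C/r$, which is (1).

So $u$ is a positive solution of $\Delta u=v^2u$ with $v^2\leq C/r^2$. Harnack's inequality holds on the balls $B_{r(x)/4}(x)$ with a constant independent of $x$. Any point $x$ with $x_N\geq T$ can be joined to $(0,T)$ by a chain of $O(\log(2+|x|))$ such balls. This gives (2). Assertion (3) follows from (1) and Theorem~\ref{known}(2).
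\end{proof}

\subsection{The counterexample}

\begin{prop}\label{example}
For each $\delta\in(0,1)$ there is a solution of (\ref{S}), (\ref{G}) in $\R^2$ which is not one-dimensional, has its interface in $\{|x_2|\leq\frac\pi2+\delta\}$, and satisfies $\overline\rho\leq1+\delta$.
\end{prop}

\begin{proof}
Apply Theorem~\ref{exist} to a smooth function $f=f(x_2)$ equal to $x_2$ for $x_2\geq1$ and to $2x_2$ for $x_2\leq-1$. By (\ref{close}), the interface lies in the stated strip, and $u-v\to\pm\infty$ uniformly as $x_2\to\pm\infty$. With Lemma~\ref{outside}(1), this gives (\ref{G}). The bound on $\overline\rho$ follows from (\ref{growth}).

A one-dimensional solution satisfying (\ref{G}) depends only on $x_2$. By the uniqueness of the profile \cite[Theorem~1.1]{BTWW}, the function $u-v$ is then odd about some value of $x_2$. So $(u-v)/x_2$ has the same limit at $+\infty$ and at $-\infty$. For our solution these limits are $K$ and $2K$.
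\end{proof}

\subsection{Lower bounds on the growth}

\begin{proof}[Proof of Theorem~\ref{rigid}]
By Lemma~\ref{outside}(3), the solution does not have algebraic growth. The products $w\underline\rho$ and $w\overline\rho$ are invariant under (\ref{scaling}), so we may normalize $w$.

\emph{Proof of Assertion (1).}
Take $w=2$. In the notation of Theorem~\ref{known}, the divergence theorem gives $2\mathcal N\leq rI'/I\leq4\mathcal N$. Since $\mathcal N$ is nondecreasing,
$$\log\frac{I(8)}{I(1)}\leq12\,\mathcal N(8)\log2\leq6\log\frac{I(16)}{I(8)}.$$
That is, $I(8)\leq I(1)^{1/7}I(16)^{6/7}$.

Let $R\geq20$, $|x|\leq R$ and $|x_N|\leq2$, and take the center $z=(x',3)$. By Lemma~\ref{outside}(2), $I(1)\leq CR^{2p}$. Since $u^2+v^2$ is subharmonic and $|x-z|\leq5$,
$$(u+v)(x)\leq CI(8)^{1/2}\leq CR^{p/7}\mathcal M(R+20)^{6/7}.$$
At the other points of $\overline B_R$ we have $u+v\leq CR^p$. Put $n(R)=\mathcal M(R)/(C_2R^p)$. If $C_2\geq1$ is large enough, we obtain
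$$n(R)\leq\max\big\{1,\ n(R+20)^{6/7}\big\}\quad\text{for }R\geq20.$$
The growth is not algebraic, so $n(R_0)>1$ for some $R_0\geq20$. By induction, $\log n(R_0+20j)\geq(7/6)^j\log n(R_0)$ for all $j\geq0$. As $\mathcal M$ is nondecreasing, $\underline\rho\geq\frac1{20}\log\frac76>\frac1{200}$.

\emph{Proof of Assertion (2).}
The solutions of Proposition~\ref{example} satisfy $w\overline\rho\leq(\pi+2\delta)(1+\delta)$. This shows that $\pi$ cannot be increased.

For the lower bound, take $w=\pi$ and suppose that $\overline\rho<k_1<k_2<1$. Choose $\frac\pi2<T'<T$ with $k_2T<\frac\pi2$. For $b\in\R$, consider on the strip $\Sigma=\{|x_2|\leq T\}$ the function
$$\Phi(x)=\cosh\big(k_1(x_1-b)\big)\cos(k_2x_2).$$
All constants below are independent of $b$. We have $\Phi\geq ce^{k_1|x_1-b|}$, $|\nabla\Phi|\leq C\Phi$ and $\Delta\Phi\leq-c\Phi$. The quotient $\log^+|\phi|/\Phi$ tends to $0$ at infinity in $\Sigma$, so it attains its maximum $\lambda$ at some point $z$. We claim that
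\begin{equation}\label{claim}
\lambda\leq C\log(2+|b|).
\end{equation}
If $|z_2|\geq T'$, this follows from Lemma~\ref{outside}(2). So let $|z_2|<T'$. It suffices to bound $L=\lambda\Phi(z)$ by a constant, and we suppose that $L$ is large. With $\Psi=\Phi/\Phi(z)$, we have $|\phi|\leq e^{L\Psi}$ in $\Sigma$ and $|\phi(z)|=e^L$.

Fix $r>0$ so small that $B_{4r}(z)\subset\Sigma$ and $|\Psi-1|\leq\gamma/2$ in $B_{4r}(z)$. By Lemma~\ref{KO}, $u+v\leq Ce^{L(1+\gamma/2)}$ in $B_{3r}(z)$. Proposition~\ref{approx} provides a harmonic function $H$ with
$$|\phi-H|\leq Ce^{L(1+\gamma/2)(1-2\gamma)}\leq e^{L(1-\gamma)}\quad\text{in }B_r(z).$$
Thus $|H|\leq2e^{L\Psi}$ in $B_r(z)$. The gradient estimate on balls of radius $1/L$ gives $|\nabla H|\leq CLe^{L\Psi}$ in $\overline B_{r/2}(z)$. In the plane $\log|\nabla H|$ is subharmonic, while $\Delta\Psi\leq-c$. The maximum principle therefore improves this bound to
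$$|\nabla H|\leq CLe^{L(\Psi-c')}\quad\text{in }\overline B_{r/4}(z),$$
with $c'>0$. Consider the vertical segment of length $r/4$ which starts at $z$ and points away from the axis $x_2=0$. We have $\Psi\leq1$ on it, and $\Psi\leq\cos(k_2r/4)<1$ at its end. Integrating $\nabla H$ along it gives $|H(z)|\leq CLe^{L(1-c'')}$, with $c''>0$. Hence
$$e^L=|\phi(z)|\leq CLe^{L(1-c'')}+e^{L(1-\gamma)}.$$
So $L$ is bounded, and (\ref{claim}) is proved.

By (\ref{claim}), $|\phi(b,x_2)|\leq(2+|b|)^C$ for $|x_2|\leq T$ and all $b$. By Lemmas~\ref{outside}(2) and~\ref{KO}(1), the solution has algebraic growth, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For (1), take a solution from Proposition~\ref{example}, regard it as a function of $(x_1,x_N)$ in $\R^N$, and apply (\ref{scaling}) with $\lambda$ small. This multiplies $\overline\rho$ by $\lambda$. For (2), observe that (\ref{G}) confines the interface to a slab, and apply Theorem~\ref{rigid}(1).
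\end{proof}

\section{Concluding remarks}

\subsection{The slopes on the two sides}
Across a one-dimensional layer, the asymptotic slopes of $u$ and $v$ are equal. This plays the role of the transmission condition in \cite{Ka}. Theorem~\ref{exist} shows that no relation between the two slopes survives when the interface is only known to lie in a strip.

Adding the equality of the slopes to (\ref{G}) does not restore the conjecture. Indeed, take $f=x_2+(1-\chi_0(x_2))e^{-x_2}\cos x_1$ and $\delta<e^{-3}$. The resulting solution satisfies (\ref{G}), and $u-v-Kx_2$ is bounded outside a strip. By (\ref{close}), $u-v$ is not constant on the line $x_2=3$.

\subsection{Remaining questions}
We do not know the best constant in Theorem~\ref{rigid} for $N\geq3$, since our argument for the constant $\pi$ uses the subharmonicity of $\log|\nabla H|$. In the plane, we do not know whether the value $\overline\rho=\pi/w$ is attained. Finally, the fixed point argument gives no information on stability. It would be interesting to decide whether a counterexample can be a local minimizer of the energy.

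\appendix

\section{Proof of Lemma~\ref{dich}}

The proof is an iteration of De Giorgi type. Balls are centered at $x$ unless indicated otherwise. Let $r_j=4^{-j}$, and define $J$ by $r_{J+1}<\eps^\nu\leq r_J$. Put
$$p_j=\sup_{B_{r_j}}(u-\sqrt\eps)^+,\qquad q_j=\sup_{B_{r_j}}v.$$
These sequences are nonincreasing and bounded by $1$. Let $\theta_j$ be the proportion of the area of $B_{r_j/2}$ on which $u\leq\sqrt\eps$.

Let $0\leq j<J$ and $y\in B_{r_{j+1}}$. Then $B_{r_j/2}\subset B_{3r_j/4}(y)\subset B_{r_j}$. The mean value inequality for the subharmonic function $(u-\sqrt\eps)^+$ on $B_{3r_j/4}(y)$ gives
\begin{equation}\label{A1}
p_{j+1}\leq(1-\tfrac49\theta_j)\,p_j.
\end{equation}
Testing $\Delta v\geq0$ with a cut-off function gives $\int_{B_{r_j/2}}\Delta v\leq Cq_j$. Where $u>\sqrt\eps$ we have $\Delta v\geq\frac12\eps^{-3}v$. So the integral of $v$ over $B_{r_j/2}\cap\{u>\sqrt\eps\}$ is at most $C\eps^3q_j\leq C\eps r_j^2q_j$. The mean value inequality for $v$ on $B_{r_j/4}(y)\subset B_{r_j/2}$ now gives
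\begin{equation}\label{A2}
q_{j+1}\leq(4\theta_j+C\eps)\,q_j.
\end{equation}

Let $\theta=\frac18\,4^{-10/\nu}$, and let $\eps$ be so small that $C\eps\leq4\theta$. If $\theta_j\leq\theta$ for at least $J/2$ of the indices $j<J$, then (\ref{A2}) gives
$$q_J\leq4^{-5J/\nu}\leq4^{5/\nu}\eps^5\leq\eps^4.$$
Otherwise (\ref{A1}) gives $p_J\leq(1-\frac49\theta)^{J/2}\leq C\eps^{\alpha'}$ for some $\alpha'=\alpha'(\nu)>0$. Then $u\leq\sqrt\eps+C\eps^{\alpha'}$ in $B_{r_J}$. The lemma follows with $\alpha(\nu)=\frac12\min(\frac12,\alpha')$. \hfill$\Box$

\section{Weighted $L^2$-estimates and proof of Lemma~\ref{inverse}}

We identify $\R^2$ with $\mathbb C$ and write $\langle x\rangle=(1+|x|^2)^{1/2}$. We use the following case of \cite[Theorem~4.4.2]{Ho}.

\begin{thm}[H\"ormander]
Let $\varphi$ be subharmonic in $\mathbb C$ and let $\int|g|^2e^{-\varphi}<\infty$. Then the equation $\bar\partial W=g$ has a solution with
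$$\int|W|^2e^{-\varphi}\langle x\rangle^{-4}\leq\int|g|^2e^{-\varphi}.$$
\end{thm}

The solution of least weighted norm depends linearly on $g$. By conjugation, the same statement holds for $\partial$. We apply it twice, the second time with the subharmonic weight $\varphi+4\log\langle x\rangle$, and take real parts. Since $\Delta=4\partial\bar\partial$, we obtain, after a translation by any $j\in\mathbb Z$, a linear map $F\mapsto W$ such that
\begin{equation}\label{B1}
\Delta W=F,\qquad\int W^2e^{-\varphi}\langle x-j\rangle^{-8}\leq\int F^2e^{-\varphi}.
\end{equation}
To remove the polynomial loss in (\ref{B1}), we cut $F$ into vertical strips and use the lower bound on $\Delta\psi$ near the real axis.

\begin{proof}[Proof of Lemma~\ref{inverse}]
Let $\varrho(x)=\log|x|$ for $|x|\geq\frac12$, and $\varrho(x)=2|x|^2-\frac12-\log2$ for $|x|\leq\frac12$. Then $\Delta\varrho=8\cdot\mathbf 1_{B_{1/2}}$, and $e^\varrho$ is comparable to $\langle x\rangle$. By Lemma~\ref{weight}, the functions
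$$\varphi_j=2(1-\gamma)\psi-12\,\varrho(\cdot-j),\qquad j\in\mathbb Z,$$
are subharmonic. The weight $e^{-\varphi_j}$ is comparable to $\omega^{2\gamma-2}\langle x-j\rangle^{12}$.

Let $F_j=F\,\mathbf 1_{\{j\leq x_1<j+1\}}$, and let $W_j$ be given by (\ref{B1}) for $F_j$ and $\varphi_j$. By linearity we may assume that $\|F\|_*\leq1$. Then
$$\int W_j^2\,\omega^{2\gamma-2}\langle x-j\rangle^4\leq C\int_\R e^{-2|x_2|}(1+|x_2|)^{12}\,dx_2\leq C.$$
Hence the series $\mathcal RF=\sum_jW_j$ converges in $L^2_{\rm loc}$, and $\Delta\mathcal RF=F$. For every $x\in\R^2$,
$$\|\omega^{\gamma-1}\mathcal RF\|_{L^2(B_1(x))}\leq C\sum_j\langle x-j\rangle^{-2}\leq C.$$

By Lemma~\ref{weight}, there is $c=c(\delta)\in(0,1)$ such that $\psi$ varies by at most $1$ on $B_r(x)$, where $r=c\,\ell(x)^4$. By interior estimates for the Poisson equation, $\mathcal RF$ is continuous and
$$
|\mathcal RF(x)|\leq C\Big(r^{-1}\|\mathcal RF\|_{L^2(B_r(x))}+r^2\sup_{B_r(x)}|F|\Big)\leq C\ell(x)^{-4}\omega(x)^{1-\gamma}.
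$$
Finally, $\ell^{-4}\leq Ce^{\gamma/\ell}\leq C\omega^\gamma$. None of the constants depends on $P$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBG} M.T. Barlow, R.F. Bass, C. Gui, The Liouville property and a conjecture of De Giorgi, Comm. Pure Appl. Math. 53 (2000).

\bibitem{BHM} H. Berestycki, F. Hamel, R. Monneau, One-dimensional symmetry of bounded entire solutions of some elliptic equations, Duke Math. J. 103 (2000).

\bibitem{BLWZ} H. Berestycki, T.-C. Lin, J. Wei, C. Zhao, On phase-separation models: asymptotics and qualitative properties, Arch. Ration. Mech. Anal. 208 (2013).

\bibitem{BTWW} H. Berestycki, S. Terracini, K. Wang, J. Wei, On entire solutions of an elliptic system modeling phase separations, Adv. Math. 243 (2013); arXiv:1204.1038.

\bibitem{CS} L.A. Caffarelli, P.E. Souganidis, A rate of convergence for monotone finite difference approximations to fully nonlinear, uniformly elliptic PDEs, Comm. Pure Appl. Math. 61 (2008).

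\bibitem{DWZ} E.N. Dancer, K. Wang, Z. Zhang, The limit equation for the Gross-Pitaevskii equations and S. Terracini's conjecture, J. Funct. Anal. 262 (2012).

\bibitem{Fa} A. Farina, Symmetry for solutions of semilinear elliptic equations in $\R^N$ and related conjectures, Ricerche Mat. 48 (1999).

\bibitem{FS} A. Farina, N. Soave, Monotonicity and 1-dimensional symmetry for solutions of an elliptic system arising in Bose-Einstein condensation, Arch. Ration. Mech. Anal. 213 (2014); arXiv:1303.1265.

\bibitem{Ga} D. Gaier, Lectures on Complex Approximation, Birkh\"auser, 1987.

\bibitem{Ho} L. H\"ormander, An Introduction to Complex Analysis in Several Variables, 3rd ed., North-Holland, 1990.

\bibitem{IS} C. Imbert, L. Silvestre, $C^{1,\alpha}$ regularity of solutions of some degenerate fully non-linear elliptic equations, Adv. Math. 233 (2013).

\bibitem{Ka} A. Kachmar, On the perfect superconducting solution for a generalized Ginzburg-Landau equation, arXiv preprint, December 2006.

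\bibitem{LP} K. Lu, X.-B. Pan, Ginzburg-Landau equation with DeGennes boundary condition, J. Differential Equations 129 (1996).

\bibitem{NTTV} B. Noris, H. Tavares, S. Terracini, G. Verzini, Uniform H\"older bounds for nonlinear Schr\"odinger systems with strong competition, Comm. Pure Appl. Math. 63 (2010).

\bibitem{ST} N. Soave, S. Terracini, Liouville theorems and 1-dimensional symmetry for solutions of an elliptic system modelling phase separation, Adv. Math. 279 (2015); arXiv:1404.7288.

\bibitem{SZ1} N. Soave, A. Zilio, Entire solutions with exponential growth for an elliptic system modelling phase separation, Nonlinearity 27 (2014).

\bibitem{SZ2} N. Soave, A. Zilio, Multidimensional entire solutions for an elliptic system modelling phase separation, Anal. PDE 9 (2016); arXiv:1507.04508.

\bibitem{TT} H. Tavares, S. Terracini, Regularity of the nodal set of segregated critical configurations under a weak reflection law, Calc. Var. Partial Differential Equations 45 (2012).

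\bibitem{Wa} K. Wang, Harmonic approximation and improvement of flatness in a singular perturbation problem, Manuscripta Math. 146 (2015); arXiv:1401.3517.

\end{thebibliography}

\end{document}
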